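\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.65cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\curlop}{\nabla\times}
\newcommand{\curl}{\mathrm{curl}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}

\title[The curl-curl problem by iteration]{Ground states and multiple solutions to a curl-curl problem in $\R^3$ by iteration}
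\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mederski, Schino and Szulkin on the periodic problem
$$\curlop(\curlop E)=f(x,E)\qquad\text{in }\R^3$$
with Orlicz growth: there is a ground state, and there are infinitely many geometrically distinct solutions if $f$ is odd. The solutions correspond to the fixed points of an explicit map which lowers the energy. Both assertions follow by iterating this map on the boundary of the basin of attraction of $0$. No deformation lemma, minimax theorem or index theory is needed, and the assumption of uniform strict convexity is removed.
\end{abstract}

\maketitle

\section*{Introduction}
\setcounter{section}{1}

This paper is concerned with the equation
\begin{equation}\label{eq}
\curlop(\curlop E)=f(x,E),\qquad x\in\R^3,
\end{equation}
where $f=\partial_EF$ is periodic in $x$. It describes the profiles of time-harmonic electric fields in nonlinear media, see \cite{Med15}, as well as magnetostatic fields in the theory of Benci and Fortunato \cite{BF}. Its weak solutions are the critical points of
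\[
\cE(E)=\frac12\int_{\R^3}|\curlop E|^2\,dx-\int_{\R^3}F(x,E)\,dx.
\]
The first integral vanishes on gradients. For this reason $\cE$ is strongly indefinite, and $\cE'$ is in general not continuous with respect to weak convergence.

The earliest results, starting with \cite{ABDF}, rely on cylindrical symmetry. Without symmetry, a ground state was obtained by Mederski \cite{Med15}. Mederski, Schino and Szulkin \cite{MSS} then treated a much wider class of nonlinearities and found infinitely many solutions. Their proof combines Cerami sequences, a study of a pseudo-gradient flow, a deformation argument and Benci's pseudoindex with almost everywhere convergence derived from uniform strict convexity of $F$. The survey \cite{MS} follows the same route and keeps this convexity assumption for \eqref{eq}. A simpler, dual formulation is due to Mandel \cite{Man1}. It admits a variable permeability, but it is restricted to isotropic nonlinearities of double power growth for which all Palais--Smale sequences are bounded. Multiplicity is obtained there from a critical point theorem in \cite{Man2}, which again rests on a pseudo-gradient flow and a pseudoindex. Our aim is to prove the full result of \cite{MSS} without these tools.

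Throughout the paper $\Phi:\R\to[0,\infty)$ is an $N$-function of class $\cC^1$ with the following properties (the terminology and the space $\cD(\curl,\Phi)$ are explained in Section \ref{sec:prelim}).
\begin{itemize}
\item[(N1)] The global $\Delta_2$- and $\nabla_2$-conditions hold for $\Phi$.
\item[(N2)] $\Phi(s)/s^6\to0$ as $s\to0$ and as $s\to\infty$.
\item[(N3)] $\Phi(s)/s^2\to\infty$ as $s\to\infty$.
\end{itemize}
The conditions on $F:\R^3\times\R^3\to\R$ are labelled as in \cite{MSS}. They are understood to hold for a.e.\ $x\in\R^3$ and all $u,v\in\R^3$.
\begin{itemize}
\item[(F1)] $F(x,\cdot)$ is differentiable, and $f:=\partial_uF$ is a Carath\'eodory function which is $\Z^3$-periodic in $x$.
\item[(F2)] $\frac12\big(F(x,u)+F(x,v)\big)-F\big(x,\frac{u+v}2\big)$ has a positive lower bound, independent of $x$, on each compact subset of $\{(u,v):u\ne v\}$.
\item[(F3)] $|f(x,u)|\le c_1\Phi'(|u|)$ and $F(x,u)\ge c_2\Phi(|u|)$ with constants $c_1,c_2>0$.
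\item[(F4)] $\langle f(x,u),u\rangle\ge2F(x,u)$.
\item[(F5)] $\displaystyle F(x,u)-F(x,v)\le\frac{\langle f(x,u),u\rangle^2-\langle f(x,u),v\rangle^2}{2\langle f(x,u),u\rangle}$ whenever $\langle f(x,u),v\rangle=\langle f(x,v),u\rangle>0$.
\end{itemize}
A typical example is $f(x,u)=\Gamma(x)\min\{|u|^{p-2},|u|^{q-2}\}u$, where $2<p<6<q$ and the periodic function $\Gamma$ lies between two positive constants. Let
\[
\cN_\cE:=\big\{E\in\cD(\curl,\Phi)\setminus\{0\}:\ \cE'(E)[E]=0,\ \cE'(E)[\nabla\vp]=0\text{ for all }\vp\in\cC_0^\infty(\R^3)\big\}.
\]

\begin{Th}\label{ThMain}
Suppose that (F1) and (F3)--(F5) are satisfied.\\
(a) $\cE$ has a critical point $E\in\cN_\cE$ with $\cE(E)=\inf_{\cN_\cE}\cE>0$, that is, \eqref{eq} has a ground state.\\
(b) If $F$ is also even in $u$, then \eqref{eq} has an infinite sequence of solutions $(E_n)\subset\cN_\cE$, no two of which are $\Z^3$-translates of each other.
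\end{Th}

This is \cite[Theorem 1.1]{MSS} with two hypotheses omitted: strict convexity of $\Phi$, which was already removed in \cite{MS}, and (F2). Section \ref{sec:remark} shows that (F2) does not follow from the other conditions.

We proceed as follows. Minimizing $\int_{\R^3}F(x,v+w)\,dx$ over the gradients $w$, as in \cite{BF,Med15,MSS}, we are led to a functional $J(v)=\frac12\|v\|^2-\Lambda(v)$ on the Hilbert space of divergence-free fields. Here $\Lambda$ is convex, and therefore its gradient $T$ satisfies
\[
J(Tv)\le J(v)-\tfrac12\|Tv-v\|^2.
\]
So $T$ itself can replace a deformation. The boundary $\cS$ of the set $\{v:T^nv\to0\}$ is invariant under $T$, and minimizing $J$ on $\cS$ gives a ground state. If there were only finitely many solutions up to translation, all trajectories in $\cS$ would converge. Sorting them by their limits we would get an odd continuous map $\cS\to\R^m\setminus\{0\}$, which the Borsuk--Ulam theorem excludes.

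Several of the ingredients are known. The iteration $v\mapsto Tv$ and its descent inequality are those of the DC algorithm in optimization \cite{PL}. Boundaries of basins of attraction have been used for parabolic and gradient flows in \cite{Q,LS}, and together with the genus in \cite{WW}; bounds on global parabolic trajectories go back at least to \cite{CL}. The comparison of two Palais--Smale sequences is taken from \cite{BD,SW,MSS}. Further sources are indicated where they are used. The contribution of this paper is the combination of these ideas in Section \ref{sec:cpt}, together with a weak continuity argument in Section \ref{sec:weak} which needs no pointwise convergence. Apart from textbook facts on Sobolev and Orlicz spaces and the Borsuk--Ulam theorem, everything we use is proved below.

\section{Preliminaries and functional setting}\label{sec:prelim}

From now on (N1)--(N3), (F1) and (F3)--(F5) are in force. We write $|\cdot|_q$ for the $L^q$-norm and $C$ for various positive constants. Integrals are over $\R^3$.

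An $N$-function is an even convex function $\Phi$, vanishing exactly at $0$, such that $\Phi(s)/s$ tends to $0$ as $s\to0$ and to $\infty$ as $s\to\infty$. Its complementary function is $\Psi(t):=\sup_{s\ge0}(s|t|-\Phi(s))$. Condition (N1) is equivalent to the inequalities $\Phi(2s)\le C\Phi(s)$ and $\Psi(2s)\le C\Psi(s)$ for all $s$. The Orlicz space $L^\Phi$ consists of the measurable $E:\R^3\to\R^3$ with $\int\Phi(|E|)\,dx<\infty$, and its norm is $|E|_\Phi:=\inf\{k>0:\int\Phi(|E|/k)\,dx\le1\}$. We use two standard consequences of (N1), see \cite[Chapters II--IV]{RR}.
\begin{itemize}
\item $L^\Phi$ is a reflexive Banach space with dual $L^\Psi$, and $\int|P||E|\,dx\le2|P|_\Psi|E|_\Phi$.
\item $(E_n)$ is bounded (tends to $0$) in $L^\Phi$ if and only if $\int\Phi(|E_n|)\,dx$ is bounded (tends to $0$). The same holds for $\Psi$.
\end{itemize}

Let $\cD:=\cD^{1,2}(\R^3,\R^3)$ be the completion of $\cC_0^\infty(\R^3,\R^3)$ in the norm $\|v\|:=|\nabla v|_2$, and let $(\cdot,\cdot)$ be its scalar product. By (F3) and (F4), $F(x,0)=0$. Hence (F3) and (N2) give
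\begin{equation}\label{growth}
c_2\Phi(|u|)\le F(x,u)\le c_1\Phi(|u|)\le C|u|^6.
\end{equation}
Together with (N3) this shows that the embeddings $\cD\subset L^6\subset L^\Phi\subset L^2_{loc}$ are continuous. Since $\Psi(\Phi'(s))=s\Phi'(s)-\Phi(s)\le\Phi(2s)$, the map $E\mapsto f(x,E)$ takes bounded subsets of $L^\Phi$ to bounded subsets of $L^\Psi$. By dominated convergence the functional
\[
I(E):=\int F(x,E)\,dx\quad\text{has the G\^ateaux derivative}\quad I'(E)[Z]=\int\langle f(x,E),Z\rangle\,dx
\]
on $L^\Phi$. We shall not need the continuity of $I'$.

The space $\cD(\curl,\Phi)$ is the closure of $\cC_0^\infty(\R^3,\R^3)$ in the Banach space $\{E\in L^\Phi:\curlop E\in L^2\}$ with the norm $(|\curlop E|_2^2+|E|_\Phi^2)^{1/2}$. It contains $\cD$, with continuous embedding. It also contains the $L^\Phi$-closure $\cW$ of $\{\nabla\vp:\vp\in\cC_0^\infty(\R^3)\}$, whose elements are curl-free. Put
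\[
\cV:=\{v\in\cD:\diver v=0\}.
\]
This Hilbert space is infinite-dimensional because it contains the curls of all test fields.

\begin{Lem}\label{Helmholtz}
$\cD(\curl,\Phi)=\cV\oplus\cW$, and $|\curlop(v+w)|_2=\|v\|$ for $v\in\cV$, $w\in\cW$.
\end{Lem}

\begin{proof}
Integration by parts gives $(u,v)=\int\big(\langle\curlop u,\curlop v\rangle+\diver u\,\diver v\big)\,dx$ for $u,v\in\cD$. This yields the second assertion, which in turn shows that the sum $\cV+\cW$ is direct and closed in $\cD(\curl,\Phi)$. It remains to see that the sum contains each $u\in\cC_0^\infty(\R^3,\R^3)$. Let $w$ be the orthogonal projection of $u$ onto the closure of $\{\nabla\vp:\vp\in\cC_0^\infty(\R^3)\}$ in $\cD$. Then $w\in\cW$, and $v:=u-w$ satisfies $0=(v,\nabla\vp)=\int\diver v\,\Delta\vp\,dx$ for all $\vp$. So $\diver v$ is a harmonic function in $L^2(\R^3)$, and hence it is $0$.
\end{proof}

Next we need a version of Lions' lemma \cite{Lions} for the growth (N2), cf.\ \cite{Med21}.

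\begin{Lem}\label{Lions}
Let $v_n\weakto0$ in $\cD$. Suppose that either $v_n(\cdot+y_n)\weakto0$ for every $(y_n)\subset\Z^3$, or all $v_n$ are supported in one ball. Then $|v_n|_\Phi\to0$.
\end{Lem}

\begin{proof}
Let $Q_y:=y+(0,1)^3$. In both cases $\mu_n:=\sup_{y\in\Z^3}|v_n|_{L^4(Q_y)}\to0$ by the Rellich theorem. Given $\eps>0$, (N2) provides $\delta,C_\eps>0$ such that $\Phi(s)\le\eps s^6+C_\eps(s-\delta)_+^4$ for $s\ge0$. The functions $z_n:=(|v_n|-\delta)_+$ are bounded in $H^1(\R^3)$, because $z_n^2\le\delta^{-4}|v_n|^6$ and $|\nabla z_n|\le|\nabla v_n|$. The Sobolev inequality on the cubes gives
\[
\int z_n^4\,dx\le\mu_n^2\sum_{y\in\Z^3}|z_n|_{L^4(Q_y)}^2\le C\mu_n^2\|z_n\|_{H^1(\R^3)}^2\to0.
\]
Thus $\limsup_n\int\Phi(|v_n|)\,dx\le\eps\sup_n|v_n|_6^6$ for every $\eps>0$.
\end{proof}

\section{Critical point theory by iteration}\label{sec:cpt}

In this section $\cV$ is any infinite-dimensional real Hilbert space, and $G$ is a group of linear isometries of $\cV$. We call a bounded sequence $(z_n)$ \emph{vanishing} if $g_nz_n\weakto0$ for every $(g_n)\subset G$. So if a bounded sequence is not vanishing, then $g_nz_n\weakto z\ne0$ along a subsequence, for suitable $g_n\in G$.

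Let $\Lambda:\cV\to[0,\infty)$ be $G$-invariant, and let $T:\cV\to\cV$ commute with $G$ and be bounded on bounded sets. Put
\[
J(v):=\tfrac12\|v\|^2-\Lambda(v),\qquad H(v):=\tfrac12(Tv,v)-\Lambda(v)=J(v)+\tfrac12(Tv-v,v).
\]
Our assumptions are the following.
\begin{itemize}
\item[(T1)] $\Lambda(0)=0$ and $\Lambda(v)=o(\|v\|^2)$ as $v\to0$.
\item[(T2)] $\Lambda(u)\ge\Lambda(v)+t(Tv,u)-\frac{t^2+1}2(Tv,v)$ for all $u,v\in\cV$ and $t\ge0$.
\item[(T3)] If $v_n\weakto v\ne0$ and $t_n\to\infty$, then $\Lambda(t_nv_n)/t_n^2\to\infty$.
\item[(T4)] If $(v_n)$ is bounded and $(z_n)$ is vanishing, then $(Tv_n,z_n)\to0$.
\item[(T5)] If $v_n\weakto v$, then $Tv_n\weakto Tv$ and $H(v)\le\liminf_nH(v_n)$.
\end{itemize}
Define
\begin{gather*}
\cK:=\{v\in\cV:Tv=v\},\qquad\cN:=\{v\in\cV\setminus\{0\}:(Tv-v,v)=0\},\\
\kappa:=\inf\{\|u-v\|:u,v\in\cK,\ u\ne v\}.
\end{gather*}

\begin{Th}\label{ThAbstract}
Let (T1)--(T5) hold.\\
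(a) There is $v\in\cK\setminus\{0\}$ such that $J(v)=\inf_\cN J>0$.\\
(b) If $\Lambda$ is even, $T$ is odd and $\kappa>0$, then the set $J(\cK)$ is infinite.
\end{Th}

We begin with some direct consequences of (T2). For $t=1$ it reads
\begin{equation}\label{subgrad}
\Lambda(u)\ge\Lambda(v)+(Tv,u-v).
\end{equation}
In particular, $\Lambda$ is Lipschitz on bounded sets and $J$ is continuous. Taking $u=Tv$ in \eqref{subgrad} and $u=tv$ in (T2) we get, respectively,
\begin{align}
J(Tv)&\le J(v)-\tfrac12\|Tv-v\|^2,\label{descent}\\
J(tv)&\le J(v)+\tfrac{1-t^2}2(Tv-v,v),\qquad t\ge0.\label{ray}
\end{align}
If $\|v\|\le\rho=\|h\|$, then $(Tv,h)\le\Lambda(v+h)=o(\rho^2)$ as $\rho\to0$ by \eqref{subgrad} and (T1), so $\|Tv\|=o(\rho)$. Hence there is $r>0$ such that
\begin{equation}\label{small}
\|Tv\|\le\tfrac12\|v\|\quad\text{for }\|v\|\le r.
\end{equation}

\begin{Lem}\label{two}
Let $(u_n)$, $(v_n)$ be bounded and $\|Tu_n-Tv_n\|\not\to0$. Then there are $g_n\in G$ and $u\ne v$ such that $g_nu_n\weakto u$ and $g_nv_n\weakto v$ along a subsequence. If in addition $Tu_n-u_n\to0$ and $Tv_n-v_n\to0$, then $u,v\in\cK$.
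\end{Lem}

\begin{proof}
The bounded sequence $z_n:=Tu_n-Tv_n$ satisfies $\|z_n\|^2=(Tu_n,z_n)-(Tv_n,z_n)$, so by (T4) it is not vanishing. Along a subsequence we have $g_nz_n\weakto z\ne0$, $g_nu_n\weakto u$ and $g_nv_n\weakto v$. By (T5), $g_nTu_n\weakto Tu$ and $g_nTv_n\weakto Tv$. Hence $Tu-Tv=z\ne0$, and both assertions follow.
\end{proof}

The conclusion $u\ne v$ is impossible if $u_n-v_n\to0$. Thus \emph{$T$ is continuous}. Now let
\[
\cA:=\{v\in\cV:T^nv\to0\text{ as }n\to\infty\},\qquad\cS:=\partial\cA,\qquad\cS^\beta:=\{v\in\cS:J(v)\le\beta\}.
\]

\begin{Lem}\label{basin}
(i) $\cA$ is open, $T(\cS)\subset\cS$, and $\|v\|\ge r$, $J(v)\ge0$ for all $v\in\cS$.\\
(ii) $\cA\cap Y$ is bounded for every finite-dimensional subspace $Y$. In particular, each ray $\{tv:t\ge0\}$ with $v\ne0$ meets $\cS$.
\end{Lem}

\begin{proof}
(i) By \eqref{small}, $\cA=\bigcup_{n\ge0}(T^n)^{-1}(B(0,r))$. So $\cA$ is open and contains $B(0,r)$, and $\cS=\overline\cA\setminus\cA$. Since $T$ is continuous and maps both $\cA$ and its complement into themselves, $T(\cS)\subset\cS$. For $v\in\cA$, \eqref{descent} gives $J(v)\ge\lim_nJ(T^nv)=0$. Hence $J\ge0$ on $\overline\cA$.

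(ii) By (T3) and compactness of the unit sphere of $Y$, we have $J(v)<0$ for all $v\in Y$ of large norm.
\end{proof}

It follows from this lemma and \eqref{descent} that for $v\in\cS$ the sequence $J(T^nv)$ decreases to a limit $\ell(v)\ge0$, that $T(\cS^\beta)\subset\cS^\beta$, and that
\begin{equation}\label{sum}
\sum_{k=0}^\infty\|T^{k+1}v-T^kv\|^2\le2\big(J(v)-\ell(v)\big).
\end{equation}
The next lemma is the only a priori bound we need. The first half of its proof adapts the usual vanishing argument, cf.\ \cite{SW,Liu,MSS}.

\begin{Lem}\label{bounded}
$\cS^\beta$ is bounded for every $\beta>0$.
\end{Lem}

\begin{proof}
We claim that there is $R>0$ such that
\begin{equation}\label{escape}
\|Tv\|^2\ge\|v\|^2+4\beta\quad\text{if }v\in\cS^\beta\text{ and }\|v\|\ge R.
\end{equation}
If not, there are $v_n\in\cS^\beta$ with $t_n:=\|v_n\|\to\infty$ and
\[
2(Tv_n-v_n,v_n)\le\|Tv_n\|^2-\|v_n\|^2<4\beta.
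\]
Put $z_n:=v_n/t_n$. Since $J(v_n)\ge0$, we have $\Lambda(t_ngz_n)/t_n^2\le\frac12$ for all $g\in G$, so $(z_n)$ is vanishing by (T3). Fix $s>0$. By \eqref{subgrad} with $u=0$ and by (T4), $\Lambda(sz_n)\le(T(sz_n),sz_n)\to0$. For large $n$ we may use \eqref{ray} with $t=s/t_n\le1$, and we obtain
\[
\tfrac12s^2+o(1)=J(sz_n)\le J(v_n)+\beta\le2\beta.
\]
This is false if $s^2>4\beta$, and \eqref{escape} follows.

Suppose now that $v\in\cS^\beta$ and $\|v\|\ge R$. Iterating \eqref{escape} we get $\|T^nv\|^2\ge4\beta n$. By the Cauchy--Schwarz inequality and \eqref{sum},
\[
\sqrt{4\beta n}\le\|T^nv\|\le\|v\|+\sum_{k=0}^{n-1}\|T^{k+1}v-T^kv\|\le\|v\|+\sqrt{2\beta n}.
\]
This fails for large $n$. Hence $\cS^\beta\subset B(0,R)$.
\end{proof}

If $\kappa>0$, then a trajectory which has little energy left to lose cannot move far.

\begin{Lem}\label{trap}
Let $\beta>0$ and $0<\eps<\kappa$. There is $\delta\in(0,1)$ such that if $v\in\cS^\beta$ and $J(v)<\ell(v)+\delta$, then $\|T^kv-v\|<\eps$ for all $k\ge0$.
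\end{Lem}

\begin{proof}
Otherwise there are $v_n\in\cS^\beta$ with $J(v_n)<\ell(v_n)+1/n$ whose trajectories leave $B(v_n,\eps)$. Let $u_n$ be the first point of the trajectory of $v_n$ outside this ball. By \eqref{sum}, each step of this trajectory has length at most $\sqrt{2/n}$. Hence
\[
Tu_n-u_n\to0,\qquad Tv_n-v_n\to0,\qquad\|u_n-v_n\|\to\eps,
\]
and so $\|Tu_n-Tv_n\|\to\eps$. Lemmas \ref{bounded} and \ref{two} and weak lower semicontinuity of the norm yield $u,v\in\cK$ with $0<\|u-v\|\le\eps<\kappa$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThAbstract}]
(a) Let $c:=\inf_\cS J\in[0,\infty)$. If $u\in\cN$, then $J(u)=\max_{t\ge0}J(tu)$ by \eqref{ray}. So (T1) and Lemma \ref{basin}(ii) give
\begin{equation}\label{nehari}
J(u)>0\quad\text{and}\quad J(u)\ge c\qquad\text{for all }u\in\cN.
\end{equation}
Choose $v_n\in\cS$ with $J(v_n)\to c$. This sequence is bounded by Lemma \ref{bounded}. Since $Tv_n\in\cS$, we have $\|Tv_n\|\ge r$ and, by \eqref{descent}, $\frac12\|Tv_n-v_n\|^2\le J(v_n)-c\to0$. Lemma \ref{two} with $u_n=0$ shows that $g_nv_n\weakto v\in\cK\setminus\{0\}$ along a subsequence. By (T5) and the invariance of $H$,
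\[
J(v)=H(v)\le\liminf_{n\to\infty}H(v_n)=\lim_{n\to\infty}J(v_n)=c.
\]
As $v\in\cN$, the conclusion follows from \eqref{nehari}.

(b) Suppose that $J(\cK)$ is finite. Let $v\in\cS$. Since $J(T^nv)\to\ell(v)=\ell(T^nv)$, Lemma \ref{trap} applied to $T^nv$ with $n$ large shows that $(T^nv)$ is a Cauchy sequence. Its limit $L(v)$ belongs to $\cK\cap\cS\subset\cK\setminus\{0\}$, and $\ell(v)=J(L(v))$. So $\ell$ takes only finitely many values $d_1,\dots,d_m$, and $\cS$ is the union of the nonempty sets
\[
\cS_j:=\{v\in\cS:\ell(v)=d_j\},\qquad j=1,\dots,m.
\]
These sets are symmetric and $L$ is odd, because $T$ is odd and $J$ is even.

We show that \emph{the restriction of $L$ to $\cS_j$ is locally constant}. Take $\delta$ from Lemma \ref{trap} with $\beta=d_j+1$ and $\eps=\kappa/4$. Given $v\in\cS_j$, fix $n$ such that $J(T^nv)<d_j+\delta$. If $u\in\cS_j$ is close enough to $v$, then by continuity $J(T^nu)<d_j+\delta$ and $\|T^nu-T^nv\|<\kappa/4$. Since $\ell(T^nu)=\ell(T^nv)=d_j$, Lemma \ref{trap} gives
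\[
\|L(u)-L(v)\|\le\|L(u)-T^nu\|+\|T^nu-T^nv\|+\|T^nv-L(v)\|\le\tfrac34\kappa.
\]
Hence $L(u)=L(v)$.

Select one point from each pair $\{v,-v\}\subset\cK\setminus\{0\}$, and let $A_j$ be the set of those $v\in\cS_j$ for which $L(v)$ has been selected. Then $\cS_j$ is the disjoint union of $A_j$ and $-A_j$, and both sets are nonempty and relatively open in $\cS_j$. Therefore
\[
h_j(v):=\dist(v,-A_j)-\dist(v,A_j)
\]
is an odd continuous function on $\cV$ with no zeros in $\cS_j$. It follows that $h:=(h_1,\dots,h_m):\cV\to\R^m$ has no zeros in $\cS$.

Let $Y\subset\cV$ be a subspace of dimension $m+1$. By Lemma \ref{basin}, $U:=\cA\cap Y$ is a bounded, open, symmetric neighbourhood of $0$ in $Y$, and its boundary in $Y$ lies in $\overline\cA\setminus\cA=\cS$. The Borsuk--Ulam theorem (see e.g.\ \cite[Section II.5]{Struwe}) states that for such a set $U$ every odd continuous map $\partial U\to\R^m$ has a zero. This is a contradiction.
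\end{proof}

\section{Properties of the reduced functional}\label{sec:reduced}

We return to the spaces of Section \ref{sec:prelim} and let $G=\Z^3$ act by translations. The following inequality and its proof come from \cite[Section 4]{MSS}, see also \cite{SW,BM}. We give the argument in full, since it matters here that (F2) is not involved.

\begin{Lem}\label{pointwise}
For a.e.\ $x\in\R^3$, all $u,z\in\R^3$ and all $t\ge0$,
\[
F(x,z)\ge F(x,u)+t\langle f(x,u),z\rangle-\tfrac{t^2+1}2\langle f(x,u),u\rangle.
\]
\end{Lem}

\begin{proof}
We omit $x$. The case $u=0$ is clear because $f(0)=0$. If $u\ne0$, then $a:=\langle f(u),u\rangle\ge2F(u)>0$. Let
\[
g(t,z):=F(z)-F(u)-t\langle f(u),z\rangle+\tfrac{t^2+1}2a.
\]
Since $t\langle f(u),z\rangle\le\frac a4t^2+\frac1a|f(u)|^2|z|^2$ and $F(z)/|z|^2\to\infty$ as $|z|\to\infty$, the function $g$ is coercive. Let $(t,z)$ be a minimum point of $g$ in $[0,\infty)\times\R^3$. If $t=0$, then $g(t,z)\ge\frac a2-F(u)\ge0$. If $t>0$, then $\nabla g(t,z)=0$, that is, $\langle f(u),z\rangle=ta$ and $f(z)=tf(u)$. Hence $\langle f(z),u\rangle=\langle f(u),z\rangle=ta>0$, and (F5) gives $g(t,z)=F(z)-F(u)+\frac{1-t^2}2a\ge0$.
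\end{proof}

Taking $t=1$ we see that $F(x,\cdot)$ is convex. Hence $I$ is convex and, being G\^ateaux differentiable, weakly lower semicontinuous on $L^\Phi$. By \eqref{growth} it is also coercive. So for $v\in\cV$ we may define
\[
\Lambda(v):=\min_{v+\cW}I,
\]
and the set of minimizers is
\[
\cM_v:=\{E\in v+\cW:I'(E)[w]=0\text{ for all }w\in\cW\}.
\]
Note that $\cM_0=\{0\}$. The derivative $I'(E)$ is the same for all $E\in\cM_v$. Indeed, if $E,\widetilde E\in\cM_v$, then the convex functional $Z\mapsto I(Z)-I'(E)[Z]$ attains its minimum over $L^\Phi$ at $E$ and has the same value at $\widetilde E$, so its derivative vanishes at $\widetilde E$. Thus we can define $Tv\in\cV$ by
\begin{equation}\label{defT}
(Tv,u)=\int\langle f(x,E),u\rangle\,dx\quad\text{for all }u\in\cV,\qquad\text{where }E\in\cM_v.
\end{equation}
By construction $\Lambda$ is $\Z^3$-invariant and $T$ commutes with $\Z^3$. If $F$ is even in $u$, then $\Lambda$ is even and $T$ is odd. For $E\in\cM_v$, \eqref{growth} gives
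\begin{equation}\label{upper}
0\le c_2\int\Phi(|E|)\,dx\le\Lambda(v)\le I(v)\le C\|v\|^6.
\end{equation}
So if $v$ stays in a bounded set, then $E$, $f(x,E)$ and $Tv$ stay bounded in $L^\Phi$, $L^\Psi$ and $\cV$, respectively.

\begin{Prop}\label{PropT}
$\Lambda$ and $T$ satisfy (T1)--(T4).
\end{Prop}

\begin{proof}
(T1) is contained in \eqref{upper}. To get (T2), take $E\in\cM_v$ and $Z\in\cM_u$. Integrating the inequality of Lemma \ref{pointwise} we obtain
\[
I(Z)\ge I(E)+tI'(E)[Z]-\tfrac{t^2+1}2I'(E)[E].
\]
This is (T2), since $I'(E)$ vanishes on $\cW$.

Let $v_n\weakto v\ne0$, $t_n\to\infty$ and $E_n\in\cM_{t_nv_n}$. As $\curlop v\ne0$, there are a ball $B$ and $\psi\in\cC_0^\infty(B,\R^3)$ with $|\curlop\psi|_2=1$ and $b:=\int\langle v,\curlop\psi\rangle\,dx>0$. The elements of $\cW$ are curl-free, hence
\[
|E_n|_{L^2(B)}\ge\int\langle E_n,\curlop\psi\rangle\,dx=t_n\int\langle v_n,\curlop\psi\rangle\,dx=t_n(b+o(1)).
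\]
By (F3) and (N3), for every $M>0$ there is $C_M$ such that $F(x,u)\ge M|u|^2-C_M$. Therefore $\Lambda(t_nv_n)\ge M|E_n|_{L^2(B)}^2-C_M|B|$ and $\liminf_n\Lambda(t_nv_n)/t_n^2\ge Mb^2$. This proves (T3).

Finally, if $(v_n)$ is bounded, then $|(Tv_n,z_n)|\le C|z_n|_\Phi$ by \eqref{defT}. So (T4) follows from Lemma \ref{Lions}.
\end{proof}

\section{Weak continuity of $T$}\label{sec:weak}

It remains to check (T5). We use the cut-off from \cite[Section 5]{MSS}, which is the one familiar from the div-curl lemma \cite{Murat}, and then identify the weak limit by Minty's monotonicity argument \cite{Minty}.

\begin{Prop}\label{PropWeak}
If $v_n\weakto v$ in $\cV$, then $Tv_n\weakto Tv$ and $H(v)\le\liminf_nH(v_n)$.
\end{Prop}

\begin{proof}
Since the argument applies to every subsequence, it suffices to prove both assertions along some subsequence. Let $E_n=v_n+w_n\in\cM_{v_n}$ and $P_n:=f(x,E_n)$. We may assume that $w_n\weakto w\in\cW$ in $L^\Phi$ and $P_n\weakto P$ in $L^\Psi$. Then $E_n\weakto E:=v+w$ in $L^\Phi$. We first show that
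\begin{equation}\label{divcurl}
\int\zeta\langle P_n,E_n-E\rangle\,dx\to0\qquad\text{for every }\zeta\in\cC_0^\infty(\R^3,[0,1]).
\end{equation}
Let $B$ be an open ball containing the support of $\zeta$. Choose $\vp_n\in\cC_0^\infty(\R^3)$ such that $\rho_n:=w_n-w-\nabla\vp_n\to0$ in $L^\Phi$, and let $\xi_n$ be $\vp_n$ minus its mean value over $B$. Then $\nabla\xi_n\weakto0$ in $L^2(B,\R^3)$, so $\xi_n\weakto0$ in $H^1(B)$ by the Poincar\'e inequality. We have
\[
\zeta(E_n-E)=\nabla(\zeta\xi_n)+z_n+\zeta\rho_n,\qquad\text{where }z_n:=\zeta(v_n-v)-\xi_n\nabla\zeta.
\]
The fields $z_n$ are supported in $B$ and $z_n\weakto0$ in $\cD$. Hence $|z_n+\zeta\rho_n|_\Phi\to0$ by Lemma \ref{Lions}. Moreover, $\int\langle P_n,\nabla(\zeta\xi_n)\rangle\,dx=0$ because $E_n\in\cM_{v_n}$. This proves \eqref{divcurl}.

Let $a\in\R^3$. By the monotonicity of $f(x,\cdot)$, \eqref{divcurl} and weak convergence,
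\[
0\le\int\zeta\langle P_n-f(x,a),E_n-a\rangle\,dx\to\int\zeta\langle P-f(x,a),E-a\rangle\,dx.
\]
As $\zeta$ is arbitrary, for a.e.\ $x$ the inequality $\langle P(x)-f(x,a),E(x)-a\rangle\ge0$ holds for all $a\in\mathbb{Q}^3$, and by continuity for all $a\in\R^3$. Put $a=E(x)-tb$ with $b\in\R^3$, divide by $t>0$ and let $t\to0$. We get $\langle P(x)-f(x,E(x)),b\rangle\ge0$ for all $b$, so $P=f(x,E)$. Since each $P_n$ annihilates $\cW$, so does $P$. Thus $E\in\cM_v$, and $Tv_n\weakto Tv$ by \eqref{defT}.

Finally, $H(v_n)$ is the integral of $\frac12\langle P_n,E_n\rangle-F(x,E_n)$, and this function is nonnegative by (F4). Convexity gives $F(x,E_n)\le F(x,E)+\langle P_n,E_n-E\rangle$. Hence, using \eqref{divcurl},
\begin{align*}
H(v_n)&\ge\int\zeta\Big(\tfrac12\langle P_n,E_n\rangle-F(x,E_n)\Big)\,dx\\
&\ge\int\zeta\Big(\tfrac12\langle P_n,E\rangle-F(x,E)-\tfrac12\langle P_n,E_n-E\rangle\Big)\,dx\\
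&\to\int\zeta\Big(\tfrac12\langle f(x,E),E\rangle-F(x,E)\Big)\,dx.
\end{align*}
Letting $\zeta$ increase to $1$ we obtain $\liminf_nH(v_n)\ge H(v)$.
\end{proof}

\section{Proof of Theorem \ref{ThMain}}

By Propositions \ref{PropT} and \ref{PropWeak}, Theorem \ref{ThAbstract} applies. If $E\in\cM_v$, then Lemma \ref{Helmholtz} and \eqref{defT} give
\[
\cE(E)=J(v)\quad\text{and}\quad\cE'(E)[u+w]=(v-Tv,u)\quad\text{for all }u\in\cV,\ w\in\cW.
\]
So if $v\in\cK$, every $E\in\cM_v$ is a critical point of $\cE$. By density, a field $E\in v+\cW$ belongs to $\cM_v$ if and only if $\cE'(E)[\nabla\vp]=0$ for all $\vp\in\cC_0^\infty(\R^3)$. Since $\cM_0=\{0\}$, it follows that
\[
\cN_\cE=\bigcup_{v\in\cN}\cM_v\qquad\text{and}\qquad\inf_{\cN_\cE}\cE=\inf_\cN J.
\]

\begin{proof}[Proof of Theorem \ref{ThMain}]
(a) Take $v$ from Theorem \ref{ThAbstract}(a) and any $E\in\cM_v$.

(b) Suppose that $\cK$ consists of finitely many $\Z^3$-orbits. Then $J(\cK)$ is finite. If $u,v\in\cV$ are not both $0$, then
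\[
\|u-v(\cdot+y)\|^2\to\|u\|^2+\|v\|^2>0\quad\text{as }|y|\to\infty,
\]
so the nonzero numbers among $\|u-v(\cdot+y)\|$, $y\in\Z^3$, are bounded away from $0$. Applying this to the finitely many pairs of representatives of the orbits, we see that $\kappa>0$. This contradicts Theorem \ref{ThAbstract}(b).

Hence there are $v_n\in\cK\setminus\{0\}$, $n\ge1$, lying in different orbits. Any $E_n\in\cM_{v_n}$ are solutions to \eqref{eq} and belong to $\cN_\cE$. Translations preserve the decomposition $\cV\oplus\cW$, so no two of the $E_n$ are $\Z^3$-translates of each other.
\end{proof}

\section{A remark on condition (F2)}\label{sec:remark}

We show by an example that omitting (F2) enlarges the class of nonlinearities. Let $\Phi'(s)=\min\{s^{p-1},s^{q-1}\}$ for $s\ge0$, where $2<p<6<q$. Let $N$ be a norm on $\R^3$ which is of class $\cC^1$ away from $0$ and whose unit sphere contains a segment. Put $F(u):=\Phi(N(u))$. Then $F$ is constant on this segment, so (F2) fails. On the other hand, (N1)--(N3), (F1), (F3) and (F4) follow from the form of $\Phi$, the inequalities $p\Phi(s)\le s\Phi'(s)\le q\Phi(s)$ and the identity $\langle f(u),u\rangle=\Phi'(N(u))N(u)$. Moreover, $s\mapsto\Phi(\sqrt s)$ is convex and $|\langle\nabla N(u),v\rangle|\le N(v)$. So for $u\ne0$ and all $v$,
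\[
F(u)-F(v)\le\frac{\Phi'(N(u))}{2N(u)}\big(N(u)^2-N(v)^2\big)\le\frac{\langle f(u),u\rangle^2-\langle f(u),v\rangle^2}{2\langle f(u),u\rangle}.
\]
Thus (F5) holds as well, and Theorem \ref{ThMain} applies to this $F$.

\end{document}
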